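\documentclass[a4paper,11pt]{article}
\usepackage{typearea}\typearea{15}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\title{Black-Box Reductions for Separable Cost Sharing\\ in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cost sharing game with delays, every player picks a feasible set of resources. The cost of each resource is divided among its users by a rule that sees only who these users are. A black-box reduction turns any given allocation into such rules and an equilibrium of comparable cost. Reductions are known for matroids, single-source networks and certain series-parallel networks.

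We give a reduction for \emph{arbitrary} set systems. Given any allocation and a best-response oracle, it computes in polynomial time a lottery over allocations and sharing rules that is an exact coarse correlated equilibrium. Its expected cost is at most $5/4$ times that of the input, for any number of players, and the factor $5/4$ is optimal. We also show that one deterministic separable protocol always admits a coarse correlated equilibrium within a factor $2$ of the optimum, even for submodular costs.

Two further results show what cannot be strengthened. For correlated equilibria, and hence for Nash equilibria, the loss is $\Theta(\log n)$. A class of set systems admits a reduction without loss if and only if it consists entirely of matroids or entirely of read-once systems, the abstract form of series-parallel networks.
\end{abstract}

\section{Introduction}

When self-interested agents build an infrastructure together, the rule that divides its cost determines what gets built. In a large system this rule should be local: each resource collects exactly its own cost from its own users, without knowing what happens elsewhere. Chen, Roughgarden and Valiant~\cite{CRV} formalized such \emph{separable} protocols and asked how cheap their best equilibria can be. The ratio of this cost to the optimum is the \emph{price of stability} (PoS).

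Dividing every cost equally guarantees a PoS of at most $H_n=1+\frac12+\dots+\frac1n$ for $n$ players, and this bound is attained~\cite{ADKTWR}. Moreover, its equilibria can be $\mathsf{PLS}$-hard to find~\cite{Syrgkanis}. For many of the underlying optimization problems, however, good approximation algorithms are available.

Harks, Hoefer, Huber and Surek~\cite{HHHS} therefore proposed \emph{black-box reductions}. The designer runs any approximation algorithm, and then converts its output efficiently into a protocol and an equilibrium that is no more expensive. They achieve this for matroids, for single-source connection games without delays, and for $n$-series-parallel graphs. Each of the three proofs uses the structure of its domain. Already for generalized series-parallel graphs, they show that no such conversion exists.

This leaves the question of whether approximation algorithms can be turned into stable cost sharing in general, and at what price. We show that the answer depends on when the players commit. If a player may deviate after seeing the strategy recommended to her, a logarithmic loss is unavoidable. If she decides beforehand whether to follow the designer or to act on her own, every domain admits an efficient reduction, and the worst-case loss is exactly $25\%$.

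\subsection{Our Results}

Deciding beforehand is the coarse correlated equilibrium of Moulin and Vial~\cite{MV}. Equivalently, the designer rotates through a list of configurations, and no player would have paid less on average with any one fixed strategy. All our equilibria are exact, and every resource is paid for exactly in every realization.

\paragraph{Arbitrary Set Systems with Fixed Costs.}
Our main result, in Section~\ref{sec:fixed}, is a polynomial-time reduction that assumes only that a player can find a cheapest strategy for given resource prices. It outputs a lottery over pairs of a profile and a sharing rule. The lottery is a coarse correlated equilibrium and costs at most $5/4$ times as much as the input profile. Thus \emph{every} $\beta$-approximation algorithm gives an efficiently computable equilibrium within $5\beta/4$ of the optimum. This covers directed and undirected multi-commodity networks with player-specific delays, as well as players who need cuts, arborescences or perfect matchings. The factor is tight for two players in a directed network.

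\paragraph{A Single Protocol for Submodular Costs.}
The reduction randomizes over sharing rules, and the individual rules need not have pure equilibria. In Section~\ref{sec:single} we remove both features at the price of a factor $2$. For monotone submodular costs, some limit of weighted Shapley protocols has a coarse correlated equilibrium of at most twice the optimal cost. This protocol is separable in the full sense of~\cite{CRV}. The proof uses a fixed point and gives no efficient algorithm.

\paragraph{Limits of Black-Box Reductions.}
In Section~\ref{sec:limits} we show that correlated equilibria can cost $\Omega(\log n)$ times the optimum under every lottery of sharing rules. We then characterize the classes of set systems that admit reductions without loss in games with delays. Either all systems are matroids, or all are read-once. So the two domains with delays treated in~\cite{HHHS} are, up to abstraction, the only ones, and they cannot be mixed. This characterization is the same for pure and for coarse correlated equilibria.

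\medskip
We do not determine the PoS of \emph{pure} equilibria in directed networks without delays, for which~\cite{CRV} give the bounds $3/2$ and $H_n$.

\subsection{Preliminaries and Related Work}

Besides~\cite{CRV,HHHS}, the closest work is~\cite{HHS}. It describes by a linear program the profiles that can be made pure equilibria, and characterizes the undirected two-player networks with PoS $1$. Our two-player lower bound uses a network of the type with which~\cite{CRV} obtain the factor $5/4$ for pure equilibria. For equal sharing in undirected networks, a recent preprint~\cite{RGR} bounds the PoS by $O((\log\log n)^2)$. We know of no earlier constant bound for arbitrary set systems under an exact equilibrium notion.

Coarse correlation is known to improve on Nash equilibria in quadratic games, including models of public good provision~\cite{MRS}. Anagnostides et al.~\cite{Comp} study the PoS of coarse correlated equilibria when a budget is divided among contributors.

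Our proofs use the duality argument of Hart and Schmeidler~\cite{HS}, its algorithmic form by Papadimitriou and Roughgarden~\cite{PR}, and the derandomization of Jiang and Leyton-Brown~\cite{JL}. These tools produce \emph{some} equilibrium by letting all players sample independently from a dual solution. To control the cost, we add a common random threshold that keeps each player on her input strategy with a probability determined by her dual multiplier. The factor $5/4$ then reduces to an inequality for a single resource.

The characterization uses the exchange property of non-matroid systems from~\cite{ARV,HP} and Gurvich's theorem on read-once functions~\cite{Gurvich,KLNSW}.

\section{Separable Protocols and Lotteries}\label{sec:model}

There are players $N=\{1,\dots,n\}$ and a finite set $E$ of resources. Player $i$ chooses a strategy $S_i$ from a nonempty family $\cS_i\subseteq 2^E$. In a profile $S$, the users of $e$ are $N_e(S)=\{i: e\in S_i\}$. Resource $e$ has a shareable cost $c_e(A)\ge0$ when its set of users is $A$, where $c_e(\emptyset)=0$. Outside Section~\ref{sec:single}, costs are \emph{fixed}, meaning that $c_e(A)=c_e$ for all $A\ne\emptyset$. Player $i$ also bears a delay $d_{i,e}\ge0$ on each resource she uses. We write
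\[
c(S)=\sum_{e}c_e(N_e(S)),\qquad d(S)=\sum_i\sum_{e\in S_i}d_{i,e},\qquad C(S)=c(S)+d(S).
\]

\begin{definition}[Sharing rules]
A \emph{sharing rule} $\Xi$ specifies, for every $e\in E$ and $A\subseteq N$, shares $\xi_{i,e}(A)\geq 0$ for $i\in A$ that sum to $c_e(A)$. The private cost of player $i$ is
\[
\xi_i(S)=\sum_{e\in S_i}\bigl(\xi_{i,e}(N_e(S))+d_{i,e}\bigr).
\]
The rule is a \emph{separable protocol} if the resulting game has a pure Nash equilibrium (PNE). A profile is \emph{enforceable} if it is a PNE under some sharing rule.
\end{definition}

\begin{definition}[Lotteries]
A \emph{lottery} is a finitely supported distribution over pairs $(S,\Xi)$ of a profile and a sharing rule. Its cost is $\Ex[C(S)]$. It is a \emph{coarse correlated equilibrium} (CCE) if
\begin{equation}\label{eq:cce}
\Ex[\xi_i(S)]\le\Ex[\xi_i(Q,S_{-i})]\qquad\text{for all }i\in N,\ Q\in\cS_i .
\end{equation}
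It is a \emph{correlated equilibrium} if \eqref{eq:cce} holds conditionally on each value of $S_i$.
\end{definition}

If all pairs have the same rule, these are the usual notions for the game induced by that rule.

In algorithmic statements, all numbers are rational. Each $\cS_i$ is given by an oracle that returns a strategy of minimum weight for any nonnegative weights on $E$.

\paragraph{Threshold sampling.}
Both upper bounds use the following random profile. Fix a profile $P$. For each player fix a number $\alpha_i\ge0$ and a distribution $\nu_i$ on $\cS_i$, and let $\nu_{i,e}$ be the probability that a strategy drawn from $\nu_i$ contains $e$. Put
\[
q_i=\frac1{1+\alpha_i},\qquad x_i=1-q_i=\alpha_iq_i .
\]
Draw $\theta\in[0,1]$ uniformly. If $\theta\le q_i$, player $i$ is \emph{loyal} and plays $S_i=P_i$. Otherwise she is \emph{released} and draws $S_i$ from $\nu_i$, independently of the others. The choice of $q_i$ ensures that
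\begin{equation}\label{eq:cancel}
(1+\alpha_i)\Pr[e\in S_i]-\alpha_i\nu_{i,e}=\one[e\in P_i]\qquad\text{for all }i,e.
\end{equation}

\section{Arbitrary Set Systems with Fixed Costs}\label{sec:fixed}

\begin{theorem}\label{thm:main}
Let $P$ be a profile of a game with fixed costs and delays. A lottery that is a CCE and has cost at most $B:=\frac54c(P)+d(P)$ can be computed in polynomial time.
\end{theorem}

The lottery uses rules of a simple form. An \emph{outcome} $\omega$ consists of a profile $S$ and a \emph{payer} in $N_e(S)$ for each used resource $e$. It defines a sharing rule in which one user always pays all of $c_e$. For a nonempty user set $A$, this user is
\begin{itemize}
\item the payer, if $A=N_e(S)$;
\item the smallest player in $A\setminus N_e(S)$, if there is one;
\item the smallest player in $A$, otherwise.
\end{itemize}
Define the prices
\[
\pi_{i,e}(\omega)=d_{i,e}+c_e\cdot\one[\,i\notin N_e(S)\text{ or $i$ is the payer of $e$}\,].
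\]
Then $\xi_i(Q,S_{-i})=\sum_{e\in Q}\pi_{i,e}(\omega)$ for every $Q\in\cS_i$. Write $\kappa_i(\omega)=\xi_i(S)$ and $C(\omega)=C(S)=\sum_i\kappa_i(\omega)$.

The equilibrium conditions are linear in the probabilities of the outcomes. The next lemma supplies a violated constraint for every candidate solution of the dual system.

\begin{lemma}\label{lem:oracle}
Given numbers $\alpha_i\ge0$ and explicitly listed distributions $\nu_i$, one can find in polynomial time an outcome $\omega$ with
\[
L(\omega):=C(\omega)+\sum_i\alpha_i\Bigl(\kappa_i(\omega)-\sum_e\nu_{i,e}\,\pi_{i,e}(\omega)\Bigr)\le B .
\]
\end{lemma}

Its proof rests on an inequality for one resource. We fix $e$, abbreviate $\nu_{i,e}$ by $\nu_i$, and put $a_i=1-\nu_i$ and $w_i=\alpha_ia_i$. For $A\subseteq U\subseteq N$ let
\[
f^U(A)=\one[A\ne\emptyset]\Bigl(1+\min_{i\in A}w_i\Bigr)-\sum_{i\in U\setminus A}\alpha_i\nu_i .
\]

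\begin{lemma}\label{lem:54}
Let $U=N_e(P)$, and let $A=N_e(S)\cap U$ for the profile $S$ obtained by threshold sampling. Then $\Ex f^U(A)\le5/4$.
\end{lemma}

\begin{proof}
We may assume $U\neq\emptyset$. If $w_i=0$ for some $i\in U$, then $i\in A$ almost surely and $f^U(A)\le1$. So assume $w_i>0$, and hence $a_i>0$, for all $i\in U$. Then $x_i=w_i/(w_i+a_i)$.

A player in $U$ avoids $e$ only if she is released. Hence, for $\emptyset\ne J\subseteq U$,
\begin{equation}\label{eq:absent}
\Pr[A\cap J=\emptyset]=\Bigl(\min_{i\in J}x_i\Bigr)\prod_{i\in J}a_i .
\end{equation}
In particular $\alpha_i\nu_i\Pr[i\notin A]=\nu_iw_i^2/(w_i+a_i)$. We keep the $a_i$ fixed and regard $F=\Ex f^U(A)$ as a function of the $w_i$. We will use the identity
\begin{equation}\label{eq:id}
(1+t)\,\frac{a_it}{t+a_i}=t-\frac{\nu_it^2}{t+a_i}.
\end{equation}

\emph{Step 1: we may assume that all $w_i$ are equal.}
For $t\ge\min_{i\in U} w_i$, let $F(t)$ be the value obtained when each $w_i$ is replaced by $\min\{w_i,t\}$. This function is continuous and piecewise smooth. We show that it is nonincreasing.

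Consider an open interval of values $t$ on which the sets $G=\{i\in U:w_i>t\}$ and $K=U\setminus G$ are constant and nonempty. Let
\[
b=\Pr[A\cap K=\emptyset],\qquad p=\prod_{i\in K}a_i,\qquad b(t)=\Pr[A=\emptyset].
\]
The law of $A\cap K$ does not depend on $t$. Therefore
\[
F(t)=\text{const}+(1+t)\bigl(b-b(t)\bigr)-\sum_{i\in G}\frac{\nu_it^2}{t+a_i}.
\]
By \eqref{eq:absent} we have $b\le p$. For any $j\in K$ we also have $b\le a_jw_j/(w_j+a_j)\le t/(1+t)$. Hence, for $i\in G$,
\[
D_i:=\frac{\mathrm d}{\mathrm dt}\,\frac{t^2}{t+a_i}=\frac{t}{t+a_i}\Bigl(2-\frac t{t+a_i}\Bigr)\ge\frac t{1+t}\ge b .
\]
There are two cases, according to where the minimum in \eqref{eq:absent} for $J=U$ is attained.

If it is attained in $K$, then $b(t)=b\prod_{i\in G}a_i$. Since $1-\prod_{i\in G}a_i\le\sum_{i\in G}\nu_i$,
\[
F'(t)=b\Bigl(1-\prod_{i\in G}a_i\Bigr)-\sum_{i\in G}\nu_iD_i\le0 .
\]
Otherwise it is attained by a player $k\in G$ with largest $a_k$. Put $r=\prod_{i\in G\setminus\{k\}}a_i$. By \eqref{eq:id}, the derivative of $(1+t)b(t)$ is $pr(1-\nu_kD_k)$. Using $b\le p\le1$ and $r\le 1$,
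\[
F'(t)=b-pr(1-\nu_kD_k)-\sum_{i\in G}\nu_iD_i\le b(1-r)-b\sum_{i\in G\setminus\{k\}}\nu_i\le0 .
\]
So $F$ can only increase when all $w_i$ are lowered to their minimum $w$.

\emph{Step 2: all $w_i$ equal $w$.}
Let $k\in U$ have the largest $a_k$, let $J=U\setminus\{k\}$, and let $r=\prod_{i\in J}a_i$. By \eqref{eq:absent} and \eqref{eq:id},
\[
F=1+w-r\Bigl(w-\frac{\nu_kw^2}{w+a_k}\Bigr)-\sum_{i\in U}\frac{\nu_iw^2}{w+a_i}
\le1+w(1-r)-w^2\sum_{i\in J}\frac{\nu_i}{w+a_i}.
\]
Put $s=\sum_{i\in J}\nu_i$, $v=\sum_{i\in J}\nu_ia_i$ and $\delta=\max\{0,v-\frac14\}$. If $s=0$, then $F\le1$. Otherwise the Cauchy--Schwarz inequality gives
\[
\sum_{i\in J}\frac{\nu_i}{w+a_i}\ge\frac{s^2}{ws+v}\ge\frac{s^2}{ws+\frac14+\delta}.
\]
Since $\nu_ia_i\le\frac14$, we have $\sum_{j\in J\setminus\{i\}}\nu_j\ge\delta$ for each $i\in J$. Hence
\[
1-r=\int_0^1\sum_{i\in J}\nu_i\prod_{j\in J\setminus\{i\}}(1-\tau\nu_j)\,\mathrm d\tau
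\le s\int_0^1\exp(-\tau\delta)\,\mathrm d\tau\le\frac{2s}{2+\delta},
\]
where the last step is the inequality $\exp(-\delta)\ge(2-\delta)/(2+\delta)$. With $z=ws$ we obtain
\[
\frac54-F\ \ge\ \frac14-\frac{2z}{2+\delta}+\frac{z^2}{z+\frac14+\delta}
\ =\ \frac{\delta\,(z-\frac78)^2+\frac1{64}(16\delta^2-13\delta+8)}{(2+\delta)(z+\frac14+\delta)} .
\]
The polynomial $16\delta^2-13\delta+8$ has no real root, so the right side is positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Given a profile $S$, choose as the payer of $e$ a user minimizing $\alpha_i(1-\nu_{i,e})$. Collecting terms by resource gives
\begin{equation}\label{eq:L}
L=\sum_{i,e}d_{i,e}\bigl((1+\alpha_i)\one[e\in S_i]-\alpha_i\nu_{i,e}\bigr)+\sum_ec_e\,f_e^N(N_e(S)),
\end{equation}
where $f_e^N$ is the function $f^N$ for resource $e$. Let $S$ be obtained by threshold sampling. By \eqref{eq:cancel}, the first sum has expectation $d(P)$.

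Fix $e$, and let $U=N_e(P)$ and $A=N_e(S)$. Then
\[
f^N(A)\le f^U(A\cap U)+\sum_{j\notin U}\bigl((1+w_j)\one[j\in A]-\alpha_j\nu_{j,e}\one[j\notin A]\bigr).
\]
The term of $j\notin U$ equals $(1+\alpha_j)\one[e\in S_j]-\alpha_j\nu_{j,e}$, so it has expectation $0$ by \eqref{eq:cancel}. The first term vanishes if $U=\emptyset$, and otherwise has expectation at most $5/4$ by Lemma~\ref{lem:54}. Thus $\Ex L\le B$.

There are at most $n+1$ possible sets of loyal players. Given this set, the strategies are independent. For independent strategies, the expectation of \eqref{eq:L} can be computed in polynomial time: for each $e$, sort the players by $w_i$ and compute the probability that each is the first user. We pick the loyal set with the smallest conditional expectation. We then fix the released players' strategies one at a time without increasing it. This gives an outcome with $L\le B$.
\end{proof}

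\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi_Q$ be the incidence vector of $Q$. For a set $\Omega$ of outcomes, let $\mathrm{LP}(\Omega)$ be the problem of finding a distribution $\sigma$ on $\Omega$ with
\[
\sum_{\omega}\sigma_\omega C(\omega)\le B,\qquad
\sum_\omega\sigma_\omega\bigl(\kappa_i(\omega)-\pi_i(\omega)\cdot\chi_Q\bigr)\le0\quad\text{for all }i\in N,\ Q\in\cS_i .
\]
Any solution is a lottery as required.

Let $K_i$ be the cone generated by the vectors $(1,\chi_Q)$ for $Q\in\cS_i$ and $(0,\chi_{\{e\}})$ for $e\in E$. Let $\mathrm D(\Omega)$ be the following system in the variables $\alpha_0$ and $(\alpha_i,z_i)_{i\in N}$:
\begin{gather*}
\alpha_0\ge1,\qquad(\alpha_i,z_i)\in K_i\quad(i\in N),\\
\alpha_0\bigl(C(\omega)-B\bigr)+\sum_i\bigl(\alpha_i\kappa_i(\omega)-\pi_i(\omega)\cdot z_i\bigr)\ge1\quad(\omega\in\Omega).
\end{gather*}
If $\mathrm{LP}(\Omega)$ is infeasible, Farkas' lemma gives $\alpha_0\ge0$ and $(\alpha_i,z_i)\in K_i$ for which all left sides in the second line are positive. Scaling this point sufficiently and adding $1$ to $\alpha_0$ yields a solution of $\mathrm D(\Omega)$. So it suffices to find a small $\Omega$ for which $\mathrm D(\Omega)$ is infeasible.

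We use the polynomial-time equivalence of optimization and separation, and the accompanying Carath\'eodory decomposition, for rational polyhedra of polynomial facet complexity~\cite[Sections 6.4--6.5]{GLS}. The oracle for $\cS_i$ optimizes over $\mathrm{conv}\{\chi_Q:Q\in\cS_i\}+\R_{\ge0}^E$. Hence we can separate over $K_i$. For a point $(\alpha_i,z_i)\in K_i$ we can also find a distribution $\nu_i$ of polynomial support with $z_{i,e}\ge\alpha_i\nu_{i,e}$ for all $e$.

Run the ellipsoid method on the system $\mathrm D$ for the set of all outcomes. If a query point violates the first line, return a separating inequality. Otherwise apply Lemma~\ref{lem:oracle} to the numbers $\alpha_i/\alpha_0$ and the distributions $\nu_i$. Prices are nonnegative, so the resulting outcome $\omega$ has left side at most $\alpha_0(L(\omega)-B)\le0$. Return its constraint.

No point is ever accepted, so the method declares the system infeasible after polynomially many steps. Let $\Omega$ be the set of outcomes returned. The same run is valid for $\mathrm D(\Omega)$, so $\mathrm D(\Omega)$ is infeasible and $\mathrm{LP}(\Omega)$ is feasible.

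Finally, $\mathrm{LP}(\Omega)$ has polynomially many variables. We separate its constraints by calling the oracle of each player with her expected prices. Hence it can be solved in polynomial time.
\end{proof}

The factor cannot be improved, even with unlimited computation.

\begin{theorem}\label{thm:tight}
For every $\epsilon\in(0,\frac14)$ there is a two-player connection game in a directed graph without delays, with optimal cost $1$, in which every CCE has cost $\frac54-\epsilon$.
\end{theorem}

\begin{proof}
Take a path $v_1v_2v_3v_4$ in which $e=v_1v_2$ and $f=v_3v_4$ cost $\frac12$ and $v_2v_3$ is free. Player $i$ needs an $(s_i,t_i)$-path, and there are free arcs $s_iv_1$ and $v_4t_i$. Add an arc $s_1t_1$ of cost $\frac12-\epsilon$, and arcs $v_2t_2$ and $s_2v_3$ of cost $\frac14$ each.

Player~1 uses either both of $e,f$ or her direct arc. Player~2 uses either both of $e,f$, or exactly one of them together with an arc of cost $\frac14$. The optimum, of cost $1$, has both players use both arcs.

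For a pair $(S,\Xi)$, let $R$ be the sum of the three savings $\xi_i(S)-\xi_i(Q,S_{-i})$ obtained from the direct arc of player~1 and the two shorter paths of player~2. In a CCE, $\Ex R\le0$. There are four cases.
\begin{itemize}
\item Both players use both arcs. Their shares sum to $1$, so $R=1-(\frac12-\epsilon)-\frac14-\frac14=\epsilon$.
\item Player~1 uses both arcs and player~2 only one, say $e$, of which she pays $y$. Player~1 would save $\frac12-y+\epsilon$. Player~2 would save at least $y-\frac12$ by switching to $f$. So $R\ge\epsilon$.
\item Player~1 uses her direct arc and player~2 both arcs. Then $R=\frac12$.
\item Player~1 uses her direct arc and player~2 one arc. Then $R=0$.
\end{itemize}
Thus a CCE is supported on the last case, which has cost $\frac54-\epsilon$.
\end{proof}

\section{A Single Protocol for Submodular Costs}\label{sec:single}

In this section each $c_e:2^N\to\R_{\ge0}$ is monotone and submodular. This includes fixed costs and nondecreasing concave functions of the total weight of the users.

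We recall the weighted Shapley protocols~\cite{KS,KR}. Given rates $\lambda_i>0$, draw independent exponential variables $X_i$ with these rates, and let $\mathrm{Pre}_i=\{j:X_j>X_i\}$. The shares are
\[
\xi_{i,e}(A)=\Ex\bigl[c_e((A\cap\mathrm{Pre}_i)\cup\{i\})-c_e(A\cap\mathrm{Pre}_i)\bigr].
\]
The function $\Phi_e(A)=\Ex\int_0^\infty c_e(\{j\in A:X_j>\tau\})\,\mathrm d\tau$ satisfies $\Phi_e(A)-\Phi_e(A\setminus\{i\})=\xi_{i,e}(A)/\lambda_i$. Hence the game has a weighted potential, and therefore a PNE.

\begin{theorem}\label{thm:single}
Let $P$ be a profile of a game with monotone submodular costs and delays. There is a separable protocol, which is a limit of weighted Shapley protocols, whose game has a CCE of cost at most $2c(P)+d(P)$.
\end{theorem}

The idea is to let players with small dual multipliers pay first. The multipliers in turn depend on the protocol, and we resolve this circularity by a fixed point.

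Fix $M,\gamma>0$. Let $\mathcal U$ be the set of nonnegative vectors $u=(u_{i,Q})_{i\in N,Q\in\cS_i}$ with $\alpha_i(u):=\sum_Qu_{i,Q}\le M$ for all $i$. For $\alpha\in[0,M]^N$, let $\xi^\alpha$ be the weighted Shapley protocol with rates $\lambda_i=(1+\alpha_i)^\gamma$. Define
\[
L(S,u,\alpha)=C(S)+\sum_{i,Q}u_{i,Q}\bigl(\xi^\alpha_i(S)-\xi^\alpha_i(Q,S_{-i})\bigr),\qquad V(u,\alpha)=\min_SL(S,u,\alpha).
\]

\begin{lemma}\label{lem:single}
For all $M,\epsilon>0$ there is $\gamma$ such that $V(u,\alpha(u))\le2c(P)+d(P)+\epsilon$ for all $u\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha(u)$, and let $\nu_i$ give $Q$ the probability $u_{i,Q}/\alpha_i$. If $\alpha_i=0$, choose $\nu_i$ arbitrarily. Draw $S$ by threshold sampling. By \eqref{eq:cancel}, the delays contribute $d(P)$ to $\Ex L$.

Fix $e$, and let $U=N_e(P)$ and $A=N_e(S)$. The shareable cost of $e$ contributes
\begin{equation}\label{eq:sub}
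c_e(A)+\sum_i\alpha_i\bigl(\one[i\in A]-\nu_{i,e}\bigr)\,\xi^\alpha_{i,e}(A\cup\{i\})
\end{equation}
to $L$. For $j\notin U$, put $m_j=c_e(U\cup\{j\})-c_e(U)$. Monotonicity and submodularity give
\begin{equation}\label{eq:subcost}
\Ex\,c_e(A)\le c_e(U)+\sum_{j\notin U}x_j\nu_{j,e}m_j .
\end{equation}

Given $\theta$, the set $A\cup\{i\}$ is independent of $S_i$. So the term of a released player in \eqref{eq:sub} has conditional expectation $0$.

To handle the loyal players, fix $\eta>0$. Call $\theta$ \emph{good} if it lies in none of the intervals $(q_k,(1+\eta)q_k]$. This fails with probability at most $n\eta$. Suppose $\theta$ is good, $i$ is loyal and $k$ is released. Then $q_i>(1+\eta)q_k$, so
\[
\Pr[X_k>X_i]=\frac{\lambda_i}{\lambda_i+\lambda_k}\le(1+\eta)^{-\gamma}.
\]
If all players in $\mathrm{Pre}_i$ are loyal, then $A\cap\mathrm{Pre}_i=U\cap\mathrm{Pre}_i$. Consequently
\[
\bigl|\xi^\alpha_{i,e}(A\cup\{i\})-\xi^\alpha_{i,e}(U\cup\{i\})\bigr|\le n(1+\eta)^{-\gamma}c_e(N).
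\]
Up to an error of at most $n^2M\bigl(\eta+(1+\eta)^{-\gamma}\bigr)c_e(N)$, the expectation of the sum in \eqref{eq:sub} is therefore
\[
\sum_iq_i\alpha_i\bigl(\one[i\in U]-\nu_{i,e}\bigr)\xi^\alpha_{i,e}(U\cup\{i\})\le c_e(U)-\sum_{j\notin U}x_j\nu_{j,e}m_j .
\]
Here we used $q_i\alpha_i=x_i\le1$, budget balance on $U$, and the inequality $\xi^\alpha_{j,e}(U\cup\{j\})\ge m_j$, which follows from submodularity.

Adding \eqref{eq:subcost} bounds the expectation of \eqref{eq:sub} by $2c_e(U)$ plus the error. Choosing $\eta$ small and then $\gamma$ large makes the total error at most $\epsilon$, uniformly in $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Fix $M$, put $\epsilon=1/M$, and take $\gamma$ from Lemma~\ref{lem:single}. The function $V$ is continuous, and it is concave in $u$. By Kakutani's theorem, the correspondence
\[
u\mapsto\operatorname*{arg\,max}_{u'\in\mathcal U}V(u',\alpha(u))
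\]
has a fixed point $u^*$. With $\alpha^*=\alpha(u^*)$ we get
\[
\max_{u\in\mathcal U}V(u,\alpha^*)=V(u^*,\alpha^*)\le2c(P)+d(P)+1/M .
\]
Now keep the protocol $\xi=\xi^{\alpha^*}$ fixed. By the minimax theorem, there is a distribution $\sigma$ over profiles with
\[
\Ex_\sigma C(S)+M\sum_i\max\Bigl\{0,\ \max_{Q\in\cS_i}\Ex_\sigma\bigl[\xi_i(S)-\xi_i(Q,S_{-i})\bigr]\Bigr\}\le2c(P)+d(P)+1/M .
\]

Let $M\to\infty$. Sharing rules and distributions form compact sets, and there are finitely many profiles. So along a subsequence the protocols and the distributions converge, and one fixed profile is a PNE of every protocol in the subsequence. This profile is a PNE of the limiting rule, which is thus a separable protocol. The limiting distribution satisfies \eqref{eq:cce} and the cost bound.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:tight} and~\ref{thm:single}, the best factor for a single protocol lies between $5/4$ and $2$. We do not know its value, or whether a single protocol with a constant factor can be found in polynomial time.
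\end{remark}

\section{Limits of Black-Box Reductions}\label{sec:limits}

We return to fixed costs. We first show that the constant bounds fail for the next stronger equilibrium notion.

\begin{theorem}\label{thm:ce}
For every $n$ there is an $n$-player game without delays in which every lottery that is a correlated equilibrium costs at least $(H_n-2)/8$ times the optimum.
\end{theorem}

This matches, up to a constant, the bound $H_n$ for pure equilibria under equal sharing~\cite{ADKTWR}.

\begin{proof}
Take one resource of cost $2n/n^n$ for each point of the grid $[n]^n$. The \emph{blocks} of player $i$ are the $n$ disjoint sets on which coordinate $i$ is constant. A strategy of player $i$ consists of any $k\in\{0,\dots,n\}$ of her blocks and a private resource $r_{i,k}$ of cost $H_n-H_k$, where $H_0=0$. If all players use all their blocks, the total cost is $2n$.

Suppose player $i$ is recommended a strategy with $k\ge1$ blocks. Dropping one block raises her private resource cost by $1/k$ and leaves her shares in the other blocks unchanged. So her conditional expected payment is at most $1/k$ per block, and at most $1$ for all her blocks. Hence the expected cost of the used grid resources is at most $n$.

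Let $k_i$ be the number of blocks of player $i$, and let $\bar k=\frac1n\sum_ik_i$. The used fraction of the grid is $1-\prod_i(1-k_i/n)\ge1-\exp(-\bar k)$, and its expectation is at most $\frac12$. By Markov's inequality, $\bar k\le\ln3<2$ with probability at least $\frac14$. In that event the private resources cost at least $n(H_n-2)$, because $H_k\le k$.
\end{proof}

Next we determine when the loss can be avoided altogether. Since dropping a resource never hurts a player, we restrict attention to \emph{clutters}: nonempty families in which no set contains another.

A clutter is \emph{read-once} if it is $\{\emptyset\}$, or arises from clutters of the form $\{\{e\}\}$ by two operations on disjoint ground sets:
\begin{itemize}
\item \emph{parallel composition}, $\cA\cup\cB$;
\item \emph{series composition}, $\{X\cup Y:X\in\cA,\ Y\in\cB\}$.
\end{itemize}
The source--sink paths of a two-terminal series-parallel graph form such a clutter. A game is \emph{over} a class $\cC$ of clutters if each $\cS_i$ is a member of $\cC$ up to renaming its elements.

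\begin{theorem}\label{thm:char}
For a class $\cC$ of clutters, the following are equivalent.
\begin{enumerate}
\item[(1)] Every game over $\cC$ with fixed costs and delays has an enforceable optimal profile.
\item[(2)] Every such game has a lottery that is a CCE of optimal cost.
\item[(3)] Every member of $\cC$ is the family of bases of a matroid, or every member of $\cC$ is read-once.
\end{enumerate}
If they hold, any profile can be turned in polynomial time into an enforceable profile of no larger cost.
\end{theorem}

For matroids, the polynomial-time reduction is proved in~\cite[Section 3]{HHHS}. The next lemma extends the reduction of~\cite{HHHS} for $n$-series-parallel graphs to read-once systems that may overlap in any way.

\begin{lemma}\label{lem:ro}
If every $\cS_i$ is read-once, then any profile can be turned in polynomial time into an enforceable profile of no larger cost.
\end{lemma}

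\begin{proof}
We maintain a profile $S$ and sets $F_i\subseteq S_i$ of resources that player $i$ may share. Initially $S$ is the input and $F_i=S_i$. Write $F=\bigcup_iF_i$, write $c(Z)=\sum_{e\in Z}c_e$ for sets of resources, and put
\[
\ell_i(Q)=\sum_{e\in Q}d_{i,e}+c(Q\setminus F_i),\qquad\Psi=c(F)+\sum_i\ell_i(S_i).
\]
Then $\Psi\ge C(S)$, with equality initially. For $Z\subseteq F$ define
\[
h_i(Z)=\min_{Q\in\cS_i}\bigl[\ell_i(Q)+c(Q\cap F_i\cap Z)\bigr]-\ell_i(S_i).
\]
To \emph{remove} $Z$, let every player switch to a minimizer $Q_i$ in this definition, and replace $F_i$ by $(F_i\cap Q_i)\setminus Z$. This increases $\Psi$ by at most $\sum_ih_i(Z)-c(Z)$. Afterwards $S_i$ minimizes the new function $\ell_i$, so $h_i(\emptyset)=0$. We begin by removing $\emptyset$, which does not increase $\Psi$.

Each $h_i$ is monotone and submodular. This follows by induction on the construction of $\cS_i$, using $F_i\subseteq S_i$. For a single element, the minimum in the definition is a monotone modular function of $Z$. A series composition adds two such minima. In a parallel composition, $S_i$ lies in one part, so the other part contributes a constant. The minimum of a monotone submodular function and a constant is again monotone and submodular.

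While some $Z\subseteq F$ has $\sum_ih_i(Z)<c(Z)$, we find one by submodular minimization and remove it. Each removal decreases $\Psi$ and shrinks $F$, so there are at most $|E|$ of them.

At the end, $c(Z)\le\sum_ih_i(Z)$ for all $Z\subseteq F$. By Edmonds' theorem~\cite{Edmonds}, the polymatroid of a sum of rank functions is the sum of their polymatroids. Hence there are vectors $p_i\ge0$ with $\sum_ip_{i,e}=c_e$ for $e\in F$ and $p_i(Z)\le h_i(Z)$ for all $Z\subseteq F$. They can be found in polynomial time~\cite{GLS}, and $p_i$ vanishes outside $F_i$.

Charge player $i$ the amount $p_{i,e}$ for $e\in F_i$, and the full cost of every other resource she uses. For any $Q\in\cS_i$,
\[
p_i(F_i\setminus Q)\le h_i(F_i\setminus Q)\le\ell_i(Q)-\ell_i(S_i).
\]
So no deviation is profitable if a player who joins a resource pays its full cost. Every used resource is paid for at least once. Lowering charges until each is paid for exactly preserves the equilibrium conditions.
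\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The two reductions give the last assertion and (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(2) is immediate. Suppose (3) fails, so that $\cC$ contains a clutter $\cA$ that is not a matroid and a clutter $\cB$ that is not read-once. We construct a game violating (2).

\emph{The structure of $\cA$.}
We claim that there are $X,Y\in\cA$, an element $a\in Y\setminus X$ and distinct $b,b'\in X\setminus Y$ such that every member of $\cA$ inside $X\cup Y$ contains $a$ or both $b$ and $b'$ (compare~\cite{ARV,HP}).

Since the exchange axiom fails, there are $X',Y'\in\cA$ and $x\in X'\setminus Y'$ such that $X'-x+y\notin\cA$ for all $y\in Y'\setminus X'$. Among the members of $\cA$ inside $(X'\cup Y')-x$, choose $Z$ with $Z\setminus X'$ minimal. This difference is nonempty. If $|Z\setminus X'|\ge2$, take $X=Z$, $Y=X'$, $a=x$ and $b,b'\in Z\setminus X'$. If $Z\setminus X'=\{y\}$, then $Z\ne X'-x+y$ forces $|X'\setminus Z|\ge2$. In this case take $X=X'$, $Y=Z$, $a=y$ and $b,b'\in X'\setminus Z$.

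\emph{The structure of $\cB$.}
A \emph{transversal} is a set that meets every member. By Gurvich's theorem~\cite{Gurvich,KLNSW}, a clutter is read-once if and only if each member meets each minimal transversal in exactly one element. So $\cB$ has a member $W$ and a minimal transversal $T$ such that $K=W\cap T$ has size $k\ge2$. By minimality of $T$, each $e\in K$ lies in a member $W_e$ with $W_e\cap T=\{e\}$.

\emph{The game.}
The resources in $K$ cost $1$, and all others are free. Let $\delta>0$ be small, and let $m$ be the size of the ground set of $\cB$.

Player $0$ has strategy space $\cB$. Her delays are $0$ on $W$, $k+1$ on $T\setminus W$, and $\delta$ elsewhere.

For each pair $\{e,f\}\subseteq K$ there is a \emph{pair player} with strategy space $\cA$. Her elements $b,b'$ are identified with $e,f$, and all her other elements are new resources. Her delays are $g=2/k+\delta$ on $a$, $k+1$ outside $X\cup Y$, and $0$ elsewhere.

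The profile in which player $0$ plays $W$ and all pair players play $X$ costs $k$. Consider any profile of cost at most $k$, and let $j$ be the number of unused resources in $K$. No delay $k+1$ occurs. So player $0$ uses a resource in $K$, and $j\le k-1$. Moreover, at least $\binom k2-\binom{k-j}2\ge jk/2$ pair players use their element $a$. The cost is then at least $k-j+jkg/2$, which exceeds $k$ unless $j=0$. Hence the optimum is $k$, and optimal profiles use all of $K$ and have no delay. In particular, player $0$ plays $W$ in each of them.

A CCE of optimal cost is supported on optimal profiles. The deviation to $Y$ shows that each pair player pays at most $g$ in expectation. The deviation to $W_e$ shows that player $0$ pays at most $m\delta$ in expectation for $K\setminus\{e\}$. Applying this to two different elements $e$ bounds her total payment by $2m\delta$. Budget balance now gives
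\[
k\le\binom k2g+2m\delta=k-1+\Bigl(\binom k2+2m\Bigr)\delta,
\]
which is false for small $\delta$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ARV} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. On the impact of combinatorial structure on congestion games. \emph{J. ACM}, 55(6), 2008.

\bibitem{Comp} I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, R.~Paes Leme, Y.~Teng, G.~Velegkas, and W.~Zheng. Compensation design. arXiv:2607.14438, 2026.

\bibitem{ADKTWR} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM J. Comput.}, 38(4):1602--1623, 2008.

\bibitem{CRV} H.-L.~Chen, T.~Roughgarden, and G.~Valiant. Designing network protocols for good equilibria. \emph{SIAM J. Comput.}, 39(5):1799--1832, 2010.

\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87, 1970.

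\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Gurvich} V.~Gurvich. On repetition-free Boolean functions. \emph{Uspekhi Mat. Nauk}, 32(1):183--184, 1977.

\bibitem{HHHS} T.~Harks, M.~Hoefer, A.~Huber, and M.~Surek. Efficient black-box reductions for separable cost sharing. arXiv:1802.10351, 2018.

\bibitem{HHS} T.~Harks, A.~Huber, and M.~Surek. A characterization of undirected graphs admitting optimal cost shares. In \emph{Proc.\ WINE}, pages 237--251, 2017.

\bibitem{HP} T.~Harks and B.~Peis. Resource buying games. \emph{Algorithmica}, 70(3):493--512, 2014.

\bibitem{HS} S.~Hart and D.~Schmeidler. Existence of correlated equilibria. \emph{Math. Oper. Res.}, 14(1):18--25, 1989.

\bibitem{JL} A.~X.~Jiang and K.~Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. \emph{Games Econom. Behav.}, 91:347--359, 2015.

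\bibitem{KS} E.~Kalai and D.~Samet. On weighted Shapley values. \emph{Int. J. Game Theory}, 16(3):205--222, 1987.

\bibitem{KLNSW} M.~Karchmer, N.~Linial, I.~Newman, M.~Saks, and A.~Wigderson. Combinatorial characterization of read-once formulae. \emph{Discrete Math.}, 114:275--282, 1993.

\bibitem{KR} K.~Kollias and T.~Roughgarden. Restoring pure equilibria to weighted congestion games. \emph{ACM Trans. Econ. Comput.}, 3(4), 2015.

\bibitem{MRS} H.~Moulin, I.~Ray, and S.~Sen Gupta. Improving Nash by coarse correlation. \emph{J. Econom. Theory}, 150:852--865, 2014.

\bibitem{MV} H.~Moulin and J.-P.~Vial. Strategically zero-sum games: the class of games whose completely mixed equilibria cannot be improved upon. \emph{Int. J. Game Theory}, 7:201--221, 1978.

\bibitem{PR} C.~Papadimitriou and T.~Roughgarden. Computing correlated equilibria in multi-player games. \emph{J. ACM}, 55(3), 2008.

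\bibitem{RGR} Random group rerouting in network-design games. Preprint, arXiv:2612.09624, 2026.

\bibitem{Syrgkanis} V.~Syrgkanis. The complexity of equilibria in cost sharing games. In \emph{Proc.\ WINE}, pages 366--377, 2010.

\end{thebibliography}
\end{document}
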